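# A short proof of weak existence for the stochastic heat equation with stable noise and continuous coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez recently proved that the stochastic heat equation on an interval, driven by symmetric $\alpha$-stable white noise with $1<\alpha<2$, has a weak solution with a mild density whenever its coefficients are continuous and grow at most linearly. We give a short proof of the full result. An explicit equivalent change of measure gives the noise an Itô isometry. We then pass to the limit in an Euler scheme, jointly with the noise, at countably many points. No function-space compactness, martingale problem or reconstruction of the noise is needed.

## 1. Introduction

### Setting and theorem

Fix $T>0$ and $1<\alpha<2$. Put $D=(0,1)$ and $D_t=(0,t]\times D$.

A *noise basis* is a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions, together with an $(\mathcal F_t)$-Poisson random measure $N$ on $E=(0,\infty)\times D\times(\mathbb R\setminus\{0\})$ of intensity
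$$\mu=ds\,dy\,\nu(d\xi),\qquad \nu(d\xi)=c_\alpha|\xi|^{-1-\alpha}d\xi,\qquad c_\alpha>0 .$$
Thus the restriction of $N$ to $\{s\le t\}$ is $\mathcal F_t$-measurable, and its restriction to $\{s>t\}$ is independent of $\mathcal F_t$. The stable noise is
$$L(ds,dy)=\int_{|\xi|\le1}\xi\,(N-\mu)(ds,dy,d\xi)+\int_{|\xi|>1}\xi\,N(ds,dy,d\xi).$$
We consider the equation
$$\partial_tu=\tfrac12\partial_x^2u+b(u)+\sigma(u)\dot L,\qquad u(t,0)=u(t,1)=0,\qquad u(0,\cdot)=u_0 .$$

Let $e_k(x)=\sqrt2\sin(k\pi x)$, $\lambda_k=k^2\pi^2/2$ and $\mathcal E=\operatorname{span}\{e_k:k\ge1\}$. The space $\mathbb H_{-r}$ is the completion of $\mathcal E$ in the norm $(\sum_k\lambda_k^{-r}\langle v,e_k\rangle^2)^{1/2}$. The Dirichlet heat kernel is $\rho_t(x,y)=\sum_ke^{-\lambda_kt}e_k(x)e_k(y)$.

For a bounded Borel function $u_0$, put $U(t,x)=\int_D\rho_t(x,y)u_0(y)\,dy$ for $t>0$, and $U(0,\cdot)=u_0$. Then $|U|\le\|u_0\|_\infty$, and $U$ is continuous on $D_T$.

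**Theorem.** *Let $u_0$ be bounded and deterministic. Let $b,\sigma:\mathbb R\to\mathbb R$ be continuous with $|b(a)|+|\sigma(a)|\le K(1+|a|)$. There exist a noise basis, a predictable field $u$, and an adapted process $(X(t))_{t\le T}$ with the following properties. Almost surely, $X(0)=u_0$ and $X$ is càdlàg in $\mathbb H_{-r}$ for every $r>1/2$. Moreover:*

**(a)** *For every $(t,x)\in D_T$, the integrals below are well defined and, almost surely,*
$$u(t,x)=U(t,x)+\int_{D_t}\rho_{t-s}(x,y)\,b(u(s,y))\,ds\,dy+\int_{D_t}\rho_{t-s}(x,y)\,\sigma(u(s,y))\,L(ds,dy).$$

**(b)** *For every $t\in(0,T]$, almost surely, $\langle X(t),\varphi\rangle=\int_Du(t,x)\varphi(x)\,dx$ for all $\varphi\in\mathcal E$.*

**(c)** *For every $\varphi\in\mathcal E$, almost surely, for all $t\in[0,T]$,*
$$\langle X(t),\varphi\rangle=\langle u_0,\varphi\rangle+\tfrac12\int_0^t\langle X(s),\varphi''\rangle\,ds+\int_{D_t}\varphi\, b(u)\,ds\,dy+\int_{D_t}\varphi\,\sigma(u)\,dL .$$

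**(d)** *Almost surely, $\int_{D_T}(|u|+|b(u)|+|\sigma(u)|^\alpha)\,ds\,dy<\infty$.*

Parts (b)–(d) give the weak existence theorem [J, Theorem 1.1]. Parts (a) and (b) say that this solution has a mild density, which is the assertion of [J, Theorem 1.2].

### Previous results

For Lipschitz $\sigma$, Balan [B] constructed mild solutions, and Chong, Dalang and Humeau [CDH] obtained càdlàg versions in $\mathbb H_{-r}$ for $r>1/2$. Mytnik [M] proved weak existence for one-sided stable noise and a power coefficient. Wang, Yan and Zhou [WYZ] treated continuous $\sigma$ with $b=0$ and with the large jumps removed from the noise.

The theorem above is due to Jiménez [J], whose proof is the only previous one I know. It has four stages.

1. It mollifies the coefficients, solves equations with truncated noise, and pastes their solutions.
2. It proves tightness in a Skorokhod space by Aldous's criterion and in $L^q$ by Simon's compactness theorem, then applies Skorokhod's representation theorem.
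3. It derives an exponential martingale problem for the limit and builds a stochastic integral from it. It then reconstructs the noise on an enlarged space and identifies its jump measure.
4. It deduces the mild equation from the weak one by regularization.

### What is new

The contribution is the proof, which replaces these stages by two observations.

- **The noise is square integrable under an equivalent measure.** Penalizing the finitely many large jumps gives an exact Itô isometry. Every estimate is then an elementary $L^2$ estimate, and there is no cutoff to remove.
- **The mild equation can be checked on finite-dimensional distributions.** Its Riemann sums are continuous functions of finitely many field values and noise variables, and they approximate the Euler scheme uniformly in the mesh. So it suffices to take a limit in law of the noise and of countably many field values. The limit carries its own noise.

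The weak formulation then follows by linear arguments, and one solution serves all $r>1/2$.

The ingredients have classical sources. Taking limits of finite-dimensional distributions of Euler approximations together with the noise is Skorokhod's method for SDEs [S]; see also [JM, Ku] on retaining the noise in the limit. Gaining square integrability by a change of measure goes back to Dellacherie and Bichteler, and an abstract version for random measures is recorded in [CDH, Theorem A.4]. We use an explicit Poisson density instead. Lemma 2 is a standard estimate in the style of [W]. The pathwise bound on Fourier modes in Section 5 comes from the proof of [CDH, Theorem 2.5] and is also used in [J]. We prove what we need of each.

### Tools and notation

We use textbook facts [Ka]: Doob's inequality, Prokhorov's theorem, the portmanteau theorem, and the Laplace formula
$$\mathbb E\,e^{-N(f)}=\exp\Big(-\int(1-e^{-f})\,d\mu\Big),\qquad f\ge0,$$
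which characterizes the Poisson law. We also use the basic property of the stable integral (see [GM] and [B, §4]; a short proof is in the Appendix):

**(S)** *A predictable field $H$ with $\int_{D_T}|H|^\alpha<\infty$ a.s. is $L$-integrable. If $\int_{D_T}|H_j|^\alpha\to0$ in probability, then $\int_{D_T}H_j\,dL\to0$ in probability.*

We write $z=(t,x)$ for points of $[0,T]\times D$ and $\zeta=(s,y)$ for points of $D_T$. Integrals in $d\zeta$ or $dL$ are over $D_T$ unless indicated otherwise. Constants $C$ depend only on $\alpha,c_\alpha,T,K$ and $\|u_0\|_\infty$.

## 2. Three lemmas

Everything in this section holds on an arbitrary noise basis.

### An Itô isometry

Let $\psi(\xi)=1\wedge\xi^{-2}$ and $\gamma=\int\xi^2\psi\,d\nu=\int(1\wedge\xi^2)\,d\nu<\infty$. For $t\le t'$, put
$$Z_{t,t'}=\exp\Big((t'-t)\int(1-\psi)\,d\nu+\int_{\{t<s\le t'\}}\log\psi(\xi)\,dN\Big).$$
Only the finitely many jumps with $|\xi|>1$ contribute to the last integral, so $0<Z_{t,t'}<\infty$ a.s. Define
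$$Z=Z_{0,T},\qquad \mathbb Q=Z\cdot\mathbb P,\qquad \|Y\|=\big(\mathbb E[ZY^2]\big)^{1/2}.$$
Thus $\|\cdot\|$ is the norm of $L^2(\mathbb Q)$.

**Lemma 1.** *The measure $\mathbb Q$ is a probability equivalent to $\mathbb P$. If $H$ is predictable and $\int\|H(\zeta)\|^2d\zeta<\infty$, then $t\mapsto\int_{D_t}H\,dL$ is a $\mathbb Q$-martingale and*
$$\Big\|\int H\,dL\Big\|^2=\gamma\int\|H(\zeta)\|^2\,d\zeta .$$

By equivalence, almost sure statements, convergence in probability and boundedness in probability mean the same under $\mathbb P$ and $\mathbb Q$.

*Proof.* Let $f\ge0$ vanish outside the strip $\{t<s\le T\}$. The Laplace formula, applied to $f-\log\psi$ on this strip, gives
$$\mathbb E\big[Z_{t,T}\,e^{-N(f)}\big]=\exp\Big(-\int(1-e^{-f})\,\psi\,d\mu\Big).$$
With $f=0$ we get $\mathbb EZ_{t,T}=1$, so $\mathbb Q$ is a probability. It is equivalent to $\mathbb P$ because $Z>0$. Since $Z=Z_{0,t}Z_{t,T}$, independence gives, for $A\in\mathcal F_t$,
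$$\mathbb E_{\mathbb Q}\big[1_A\,e^{-N(f)}\big]=\mathbb Q(A)\exp\Big(-\int(1-e^{-f})\,\psi\,d\mu\Big).$$
So under $\mathbb Q$, up to time $T$, the measure $N$ is an $(\mathcal F_t)$-Poisson measure with intensity $\psi\mu$.

Let $B\subset D_T$ be Borel. By symmetry of $\nu$, the variable $L(B)$ is the limit in probability, as $\delta\downarrow0$, of the finite sums $\int_{B\times\{|\xi|>\delta\}}\xi\,dN$. Under $\mathbb Q$ these sums are centered and converge in $L^2$, because $\psi\nu$ is symmetric with second moment $\gamma$. Hence, under $\mathbb Q$:

- $L(B)$ is centered, with variance $\gamma\operatorname{Leb}(B)$;
- the values of $L$ on disjoint sets are independent;
- its values on subsets of $(t,T]\times D$ are jointly independent of $\mathcal F_t$.

These properties give the martingale property and, on expanding the square, the isometry for elementary fields. By this we mean finite sums of terms $Y1_{(t,t']\times A}$ with $A\subset D$ Borel and $Y$ bounded and $\mathcal F_t$-measurable.

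For general $H$, choose elementary $H_j\to H$ in $L^2(\mathbb Q\otimes d\zeta)$. Their integrals over $D_t$ converge in $L^2(\mathbb Q)$. By Hölder's inequality, $\int|H_j-H|^\alpha\to0$ in probability. So (S) identifies the limit as $\int_{D_t}H\,dL$. ∎

### The kernel

For $z=(t,x)$, put $G_z(s,y)=1_{\{s<t\}}\rho_{t-s}(x,y)$. Write $|\cdot|_2$ for the norm of $L^2(D_T)$.

**Lemma 2.** *For $z,z'\in[0,T]\times D$ and $\beta\ge0$,*
$$\int G_z(\zeta)^2e^{-\beta(t-s)}d\zeta\le\varepsilon(\beta):=\sum_{k\ge1}\frac2{2\lambda_k+\beta},\qquad |G_z-G_{z'}|_2\le C|z-z'|^{1/4}.$$
*Here $\varepsilon(0)<\infty$, and $\varepsilon(\beta)\to0$ as $\beta\to\infty$.*

*Proof.* The first bound is Parseval's identity in $y$, with $e_k^2\le2$. For the second, use Parseval again and extend the $s$-integral to $\mathbb R$:
$$
\begin{aligned}
|G_z-G_{z'}|_2^2&\le\sum_k\frac{(e_k(x)-e_k(x'))^2+2e_k(x)e_k(x')\,(1-e^{-\lambda_k|t-t'|})}{2\lambda_k}\\
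&\le C\sum_k\min(k^{-2},|z-z'|)\le C|z-z'|^{1/2}.\qquad∎
\end{aligned}
$$

### The forcing term

Call a predictable field $v$ *admissible* if $\sup_\zeta\|v(\zeta)\|<\infty$. For such $v$ and deterministic $h\in L^2(D_T)$, put
$$F_v(h)=\int h\,b(v)\,d\zeta+\int h\,\sigma(v)\,dL .$$
Both integrands lie in $L^2(\mathbb Q\otimes d\zeta)$, so both integrals are well defined. The mild equation (a) reads $u(z)=U(z)+F_u(G_z)$.

**Lemma 3.**

(i) *For admissible $v$, the map $F_v:L^2(D_T)\to L^2(\mathbb Q)$ is linear and bounded. With a constant $C_0$ independent of $v$,*
$$\|F_v(h)\|^2\le C_0\int h(\zeta)^2\big(1+\|v(\zeta)\|^2\big)\,d\zeta .$$

(ii) *Let $v_j,v_j'$ be predictable, with $\sup_{j,\zeta}(\|v_j(\zeta)\|+\|v_j'(\zeta)\|)<\infty$. Suppose that $\|v_j(\zeta)-v'_j(\zeta)\|\to0$ for every $\zeta\in D_T$. Then $F_{v_j}(h)-F_{v_j'}(h)\to0$ in probability for every $h\in L^2(D_T)$.*

*Proof.* (i) Use linear growth, Cauchy–Schwarz for the drift, and Lemma 1 for the stochastic integral.

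(ii) Let $f$ be $b$ or $\sigma$, and put $\Delta_j=f(v_j)-f(v_j')$. Fix $\zeta$. The variables $v_j(\zeta),v_j'(\zeta)$ are bounded in probability, and $f$ is uniformly continuous on compact sets. Hence $\Delta_j(\zeta)\to0$ in probability.

Also $\sup_{j,\zeta}\|\Delta_j(\zeta)\|<\infty$. Since $\alpha<2$, uniform integrability gives $\mathbb E_{\mathbb Q}|\Delta_j(\zeta)|^\alpha\to0$, and these expectations are bounded in $j$ and $\zeta$. Since $|h|^\alpha$ is integrable, dominated convergence gives
$$\mathbb E_{\mathbb Q}\int|h\Delta_j|^\alpha\,d\zeta\to0 .$$
Conclude by Hölder's inequality when $f=b$, and by (S) when $f=\sigma$. ∎

## 3. The Euler scheme

Start on any noise basis. For $n\ge1$, partition $D_T$ into the *cells* of level $n$,
$$R=\big(iT2^{-n},(i+1)T2^{-n}\big]\times\Big(\big(j2^{-n},(j+1)2^{-n}\big]\cap D\Big),\qquad 0\le i,j<2^n .$$
The *node* of $R$ is $z_R=(iT2^{-n},(j+\frac12)2^{-n})$. Put $\kappa_n\zeta=z_R$ for $\zeta\in R$. Then $\kappa_n\zeta$ is strictly earlier in time than $\zeta$, and $|\kappa_n\zeta-\zeta|\le C2^{-n}$. Let $S$ be the countable set of nodes of all levels.

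Let $(v(z))_{z\in S}$ be a family in $L^2(\mathbb Q)$ that is adapted, meaning that $v(t,x)$ is $\mathcal F_t$-measurable. Then $v\circ\kappa_m$ is admissible, and its forcing term is the finite sum
$$F_{v\circ\kappa_m}(G_z)=\sum_{R\text{ of level }m}\Big[b(v(z_R))\int_RG_z\,d\zeta+\sigma(v(z_R))\int_RG_z\,dL\Big].\tag{1}$$
We have taken a factor known at the initial time of $R$ out of the integral over $R$. This is immediate for elementary integrands and extends by (S).

Define $u_n$ by
$$u_n(z)=U(z)+F_{u_n\circ\kappa_n}(G_z),\qquad z\in[0,T]\times D.\tag{2}$$
The sum (1) involves only nodes strictly earlier than $z$. So (2) is an explicit recursion in time at the nodes of level $n$, after which it defines $u_n$ everywhere. By induction and Lemma 3(i), $u_n$ is adapted and $\sup_z\|u_n(z)\|<\infty$.

**Uniform bounds.** Choose $\beta$ with $2C_0\varepsilon(\beta)\le\frac12$, and let $M=\sup_ze^{-\beta t}\|u_n(z)\|^2<\infty$. Then
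$$1+\|u_n(\kappa_n\zeta)\|^2\le(1+M)e^{\beta s}.$$
By (2) and Lemmas 2 and 3(i),
$$M\le2\|u_0\|_\infty^2+2C_0\varepsilon(\beta)(1+M),\qquad\text{so}\qquad M\le4\|u_0\|_\infty^2+1 .$$
Now apply Lemma 3(i) with $h=G_z-G_{z'}$, and Lemma 2. Uniformly in $n,z,z'$, we obtain
$$\|u_n(z)\|\le C,\qquad \|(u_n-U)(z)-(u_n-U)(z')\|\le C|z-z'|^{1/4}.\tag{3}$$

**Changing the mesh.** Fix $\zeta\in D_T$. By (3) and the continuity of $U$ at $\zeta$,
$$\|u_n(\kappa_n\zeta)-u_n(\kappa_m\zeta)\|\to0\qquad\text{as }n,m\to\infty .$$
Apply Lemma 3(ii) to $u_{n_j}\circ\kappa_{n_j}$ and $u_{n_j}\circ\kappa_{m_j}$, for arbitrary sequences $n_j,m_j\to\infty$. Together with (2), this gives, for every $z$,
$$\lim_{n,m\to\infty}\mathbb E\Big[1\wedge\big|u_n(z)-U(z)-F_{u_n\circ\kappa_m}(G_z)\big|\Big]=0.\tag{4}$$

## 4. Passage to the limit: proof of (a) and (d)

**Step 1: a limit in law.** Let $\mathcal M$ be the Polish space of Radon counting measures on $E$, with the vague topology.

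Consider the countable family consisting of $Z$ and the integrals $\int_RG_z\,dL$, for all cells $R$ and all $z\in S$. The integrands are deterministic, so these variables are obtained from explicit Borel functions of $N$ by taking limits in probability. Hence the family equals $\eta(N)$ a.s., for a Borel map $\eta:\mathcal M\to[0,\infty)\times\mathbb R^{\mathbb N}$ that is the same on every noise basis.

The triples
$$\Theta_n=\big(N,\ \eta(N),\ (u_n(z))_{z\in S}\big)$$
take values in a countable product of Polish spaces. The first two components have a fixed law. For each $z$, the real variables $u_n(z)$ are bounded in probability, by (3). So $(\Theta_n)$ is tight.

By Prokhorov's theorem, a subsequence converges in law under $\mathbb P$ to a triple $(\bar N,\bar\eta,\bar u)$, defined on some complete probability space. The pair $(\bar N,\bar\eta)$ has the law of $(N,\eta(N))$. Therefore $\bar N$ is Poisson with intensity $\mu$, and $\bar\eta=\eta(\bar N)$ a.s.

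**Step 2: the filtration.** For $t>0$, let $\mathcal G_t$ be generated by the null sets, the restriction of $\bar N$ to $\{s<t\}$, and the variables $\bar u(z)$ with $z\in S$ earlier than $t$.

Let $f$ and $g$ range over the functions in $C_c(E)$ supported in $\{s<t\}$ and in $\{s>t\}$, respectively. On the original basis, the family of all $N(f)$ and all $u_n(z)$ with $z\in S$ earlier than $t$ is independent of the family of all $N(g)$. These variables are continuous functions of $\Theta_n$, and independence is preserved under convergence in law. So $\mathcal G_t$ is independent of $\bar N$ restricted to $\{s>t\}$.

Put $\bar{\mathcal F}_t=\bigcap_{t'>t}\mathcal G_{t'}$. This filtration satisfies the usual conditions, and $\bar N$ and $\bar u$ are adapted to it. Moreover, $\bar{\mathcal F}_t$ is independent of $\bar N$ on $\{s>t'\}$ for every $t'>t$, hence of $\bar N$ on $\{s>t\}$.

We have thus obtained a noise basis, and we work on it from now on. The symbols $L$, $Z$, $\mathbb Q$, $\|\cdot\|$ and $F$ now refer to this basis. By Step 1, $\bar\eta$ lists its density $Z$ and its integrals $\int_RG_z\,dL$.

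**Step 3: transferring the estimates.** The squared norms in (3) are $\mathbb P$-expectations of nonnegative continuous functions of $\Theta_n$, because the density is a coordinate of $\Theta_n$. By the portmanteau theorem,
$$\|\bar u(z)\|\le C,\qquad\|(\bar u-U)(z)-(\bar u-U)(z')\|\le C|z-z'|^{1/4},\qquad z,z'\in S.\tag{5}$$

Fix $m$ and $z\in S$. By (1) and the continuity of $b$ and $\sigma$, the variable inside the expectation in (4) is a bounded continuous function of $\Theta_n$. This function does not depend on $n$. Let $n\to\infty$ along the subsequence, and then let $m\to\infty$. We get
$$F_{\bar u\circ\kappa_m}(G_z)\longrightarrow\bar u(z)-U(z)\quad\text{in probability},\qquad z\in S.\tag{6}$$

**Step 4: the solution.** Fix $\zeta\in D_T$. By (5), successive terms of the sequence $(\bar u-U)(\kappa_m\zeta)$ differ by at most $C2^{-m/4}$ in $L^2(\mathbb Q)$. These bounds are summable, and $U(\kappa_m\zeta)\to U(\zeta)$. So $\bar u(\kappa_m\zeta)$ converges a.s. and in $L^2(\mathbb Q)$.

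Define
$$u=\lim_{m\to\infty}\bar u\circ\kappa_m$$
where a finite limit exists, and $u=0$ elsewhere on $D_T$. Put $u(0,\cdot)=u_0$. The field $u$ is predictable because each $\bar u\circ\kappa_m$ is, and it is admissible by (5). In particular $\int u^2\,d\zeta<\infty$ a.s., which proves (d).

By Lemma 3(ii), $F_{\bar u\circ\kappa_m}(G_z)\to F_u(G_z)$ in probability. Comparison with (6) gives
$$\bar u(z)=U(z)+F_u(G_z)\quad\text{a.s.},\qquad z\in S.$$
For arbitrary $z\in D_T$, apply this identity at $\kappa_mz$ and let $m\to\infty$. By Lemmas 2 and 3(i), both sides converge in $L^2(\mathbb Q)$, and
$$u(z)=U(z)+F_u(G_z)\quad\text{a.s.}\tag{7}$$
This proves (a).

## 5. The càdlàg process: proof of (b) and (c)

Write $F=F_u$ and $a_k=\langle u_0,e_k\rangle$.

**Construction of $X$.** Let $Y_k$ be the càdlàg version of
$$Y_k(t)=F(1_{D_t}e_k)=\int_{D_t}e_k(y)\,b(u)\,d\zeta+\int_{D_t}e_k(y)\,\sigma(u)\,dL .$$
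Apply Cauchy–Schwarz to the first term, and Lemma 1 with Doob's inequality to the second. Since $|e_k|\le\sqrt2$, this gives $\big\|\sup_{t\le T}|Y_k(t)|\big\|\le C$ uniformly in $k$.

Define, path by path,
$$X_k(t)=e^{-\lambda_kt}a_k+Y_k(t)-\int_0^t\lambda_ke^{-\lambda_k(t-\tau)}Y_k(\tau)\,d\tau.\tag{8}$$
This process is adapted and càdlàg. The difference $X_k-Y_k$ is absolutely continuous with derivative $-\lambda_kX_k$ almost everywhere, so
$$X_k(t)=a_k-\lambda_k\int_0^tX_k(\tau)\,d\tau+Y_k(t),\qquad t\le T.\tag{9}$$

By (8), $\sup_t|X_k(t)|\le\|u_0\|_\infty+2\sup_t|Y_k(t)|$. Hence, for $r>1/2$,
$$\mathbb E_{\mathbb Q}\sum_k\lambda_k^{-r}\sup_{t\le T}X_k(t)^2\le C\sum_k\lambda_k^{-r}<\infty .$$
Use this along a sequence $r\downarrow1/2$. Outside a single null set, the series
$$X(t)=\sum_kX_k(t)e_k$$
converges in $\mathbb H_{-r}$, uniformly in $t$, for every $r>1/2$. Set $X=0$ on that null set. Then $X$ is adapted and càdlàg in each of these spaces, and $X(0)=u_0$ a.s.

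Since $\frac12e_k''=-\lambda_ke_k$, identity (9) is (c) for $\varphi=e_k$. Linearity gives (c) in general.

**Identification with $u$.** The bounded operator $F$ commutes with integration in a parameter. Precisely, let $I$ be a bounded interval, and let $h_\theta(\zeta)$ be jointly measurable with $\sup_{\theta\in I}|h_\theta|_2<\infty$. For any jointly measurable version of $\theta\mapsto F(h_\theta)$,
$$\int_IF(h_\theta)\,d\theta=F\Big(\int_Ih_\theta\,d\theta\Big)\quad\text{a.s.}\tag{10}$$
Indeed, by Cauchy–Schwarz the left side converges absolutely a.s. and lies in $L^2(\mathbb Q)$. By the ordinary Fubini theorem, the inner product of either side with any $V\in L^2(\mathbb Q)$ equals $\int_I\langle F^*V,h_\theta\rangle\,d\theta$.

Fix $t\in(0,T]$ and $k$. Put $g(s,y)=1_{\{s<t\}}e^{-\lambda_k(t-s)}e_k(y)$. In $L^2(D_T)$ we have
$$\int_De_k(x)\,G_{(t,x)}\,dx\;=\;g\;=\;1_{D_t}e_k-\int_0^t\lambda_ke^{-\lambda_k(t-\tau)}\,1_{D_\tau}e_k\,d\tau .$$
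Apply $F$ and (10). Using (7) on the left and (8) on the right, we obtain
$$\int_Du(t,x)e_k(x)\,dx=e^{-\lambda_kt}a_k+F(g)=X_k(t)\quad\text{a.s.}$$
There are countably many $k$, so (b) follows by linearity. The theorem is proved. ∎

## Appendix. The standard property (S)

First let $H$ be *simple*, that is, predictable with finitely many values. Let $\epsilon>0$. By symmetry of $\nu$,
$$\int H\,dL=\int_{\{|\xi H|\le\epsilon\}}\xi H\,d(N-\mu)+\int_{\{|\xi H|>\epsilon\}}\xi H\,dN .$$
Apply Chebyshev's inequality to the first term. Bound the probability that the second is nonzero by the expected number of atoms it contains. By scaling of $\nu$,
$$\mathbb P\Big(\Big|\int H\,dL\Big|>\epsilon\Big)\le\mathbb E\int\big(1\wedge|\xi H/\epsilon|^2\big)\,d\mu=\gamma\epsilon^{-\alpha}\,\mathbb E\int|H|^\alpha d\zeta .$$
Apply this to $H1_{\{s\le\tau\}}$, where $\tau$ is the first time that $\int_{D_t}|H|^\alpha$ reaches $\delta>0$. This gives
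$$\mathbb P\Big(\Big|\int H\,dL\Big|>\epsilon\Big)\le\gamma\delta\epsilon^{-\alpha}+\mathbb P\Big(\int|H|^\alpha d\zeta\ge\delta\Big).\tag{11}$$

As in [J], the $L$-integrable fields are the limits of simple fields in the Daniell mean
$$\|H\|_L=\sup\Big\{\mathbb E\Big[1\wedge\Big|\int H'\,dL\Big|\Big]:H'\text{ simple},\ |H'|\le|H|\Big\},$$
and their integrals are the corresponding limits in probability. The right side of (11) is monotone in $|H|$. So $\int|H_j|^\alpha\to0$ in probability implies $\|H_j\|_L\to0$.

Now let $H$ be predictable with $\int|H|^\alpha<\infty$ a.s. Choose simple $H_j\to H$ pointwise with $|H_j|\le|H|$. By dominated convergence, $\int|H-H_j|^\alpha\to0$ a.s. Hence $H$ is integrable, and (11) passes to $H$. This proves both assertions of (S). ∎

## References

[B] R. M. Balan, *SPDEs with α-stable Lévy noise: a random field approach*, Int. J. Stoch. Anal. (2014), Art. 793275. arXiv:1303.5978.

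[CDH] C. Chong, R. C. Dalang and T. Humeau, *Path properties of the solution to the stochastic heat equation with Lévy noise*, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019), 123–168. arXiv:1711.07532.

[GM] E. Giné and M. B. Marcus, *The central limit theorem for stochastic integrals with respect to Lévy processes*, Ann. Probab. 11 (1983), 58–77.

[J] J. J. Jiménez, *Stochastic heat equations with non-Lipschitz coefficients driven by symmetric α-stable Lévy white noise*, arXiv:2610.04895 (2026).

[JM] J. Jacod and J. Mémin, *Existence of weak solutions for stochastic differential equations with driving semimartingales*, Stochastics 4 (1981), 317–337.

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[Ku] T. G. Kurtz, *Weak and strong solutions of general stochastic models*, Electron. Commun. Probab. 19 (2014). arXiv:1305.6747.

[M] L. Mytnik, *Stochastic partial differential equation driven by stable noise*, Probab. Theory Related Fields 123 (2002), 157–201.

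[S] A. V. Skorokhod, *Studies in the Theory of Random Processes*, Addison-Wesley, 1965.

[W] J. B. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986, 265–439.

[WYZ] Y. Wang, C. Yan and X. Zhou, *Existence of weak solutions to stochastic heat equations driven by truncated α-stable white noises with non-Lipschitz coefficients*, arXiv:2208.00820.
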